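\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{Asymptotics for all fourteen\\ incidence matrix classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An \emph{incidence matrix} is a zero-one matrix with a one in every row and
column. Cameron, Prellberg and Stark introduced fourteen functions counting
incidence matrices with $n$ ones, which differ in their treatment of
repetitions, permutations and transposition, and found the leading asymptotics
of two of them. We give a complete asymptotic expansion for the largest
function, and asymptotic formulae for all the others and for the associated
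numbers of symmetric matrices and classes. In particular, we count unlabelled
hypergraphs of weight $n$ asymptotically, and show that almost all are simple.
\end{abstract}

\section{Introduction}

Our subject is the following question: \textit{how fast does the number of
incidence matrices with $n$ ones grow?} Here an \emph{incidence matrix} is a
zero-one matrix, of any shape, with a one in every row and in every column.
The answer depends on which matrices are allowed and which are regarded as the
same. Following Cameron, Prellberg and Stark~\cite{cps}, we write
$F_{ijkl}(n)$ for the number obtained under these rules:
\begin{itemize}
\item the order of the rows matters if $i=1$, and is ignored if $i=0$;
\item equal rows may occur if $j=1$, and may not if $j=0$;
\item $k$ and $l$ play the same parts for the columns.
\end{itemize}
Since $F_{ijkl}=F_{klij}$, this gives ten functions. Let $S_{ij}(n)$ be the
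number of objects counted by $F_{ijij}(n)$ which are fixed by transposition.
Four more functions, $\Phi_{ij}=\frac12(F_{ijij}+S_{ij})$, count these objects
up to transposition.

Put $L=\log2$. The main theorem of~\cite{cps}, proved in three ways
in~\cite{cps2}, is
\begin{equation}\label{old}
F_{1111}(n)\sim\frac{n!\,\ee^{-L^2/2}}{4L^{2n+2}}.
\end{equation}
The asymptotics of $S_{11}$ and $\Phi_{11}$ are also found in~\cite{cps}. For
the other twelve of the fourteen functions, only rough estimates seem to be
known; we recall them in the relevant sections. It is asked in~\cite{cps}
whether $F_{0011}(n)\sim F_{0111}(n)$, and it is conjectured there that
$\Phi_{ij}(n)\sim\frac12F_{ijij}(n)$ in all four cases.

We extend (\ref{old}) to all orders, find the asymptotics of every remaining
function, and settle both questions affirmatively. Table~\ref{results} lists
the results. Throughout, $B(n)$, $P(n)$ and $I(n)$ are the numbers of
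partitions, preorders (ordered partitions) and involutions (including the
identity) of $[n]=\{1,\ldots,n\}$, and $r$ is defined by $r\ee^r=n$.

\begin{table}[htbp]
\caption{\label{results}The asymptotic formulae (decimal constants are rounded)}
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{||l|l|c||}
\hline
\mbox{Functions}&\mbox{Asymptotic value}&\mbox{Result}\\
\hline
F_{1111}&\mbox{complete expansion in powers of }1/n&\ref{t1111}\\
F_{1011}&C_1\gamma_1^n\,n!,\quad C_1=0.351,\ \gamma_1=1.9386&\ref{tdist}\\
F_{1010}&C_2\gamma_2^n\,n!,\quad C_2=0.279,\ \gamma_2=1.7706&\ref{tdist}\\
F_{0011},\ F_{0111}&2^{-r/2}B(n)P(n)/n!&\ref{t0011}\\
F_{0010},\ F_{1001}&\mbox{formula (\ref{f0010})}&\ref{t0010}\\
F_{0000},\ F_{0001},\ F_{0101}&\ee^{-r^2/2}B(n)^2/n!&\ref{t0101}\\
S_{00},\ S_{01}&\ee^{-r-r^2/4}B(n)I(n)/n!&\ref{ts0}\\
S_{10}&C_3(\gamma_2n/\ee)^{n/2}\ee^{b\sqrt n},\quad C_3=0.104,\ b=1.154&\ref{ts10}\\
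\Phi_{ij}&\frac12F_{ijij}(n)&\ref{cphi}\\
\hline
\end{array}
\]
\end{table}

Two of the interpretations given in~\cite{cps} will be useful.

\medskip
{\bf Hypergraphs and bipartite graphs}
The function $F_{0101}(n)$ counts unlabelled hypergraphs of weight $n$ (the sum
of the edge sizes) without isolated vertices, and $F_{0001}(n)$ counts the
simple ones. Equivalently, $F_{0101}(n)$ counts unlabelled bicoloured graphs
with $n$ edges and no isolated vertices. The functions $F_{0111}$ and
$F_{0011}$ count vertex-labelled hypergraphs.

\medskip
{\bf Pairs of partitions}
A pair of preorders on $[n]$ is a bipartite multigraph with edge set $[n]$. Its
vertices are the blocks of the first preorder, called \emph{rows}, and those of
the second, called \emph{columns}. The pairs without multiple edges, that is,
with trivial meet, are the incidence matrices whose ones have been labelled by
$[n]$. Each matrix has $n!$ labellings.

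\medskip
We write $(x)_j$ for the falling factorial, and $c$, $C$ for positive constants
which may change from line to line. All our counting functions equal $1$ at
$n=0$. The function
\[g(x)=2+x-\ee^x\]
appears often, and $\rho=1.14619\ldots$ is its positive zero.

\section{The asymptotics of $F_{1111}(n)$}

Complete expansions for triangular matrices of a similar kind were obtained by
Hwang and Jin~\cite{hj}. For $F_{1111}$ we start from the identity
\begin{equation}\label{stir}
F_{1111}(n)=\frac1{n!}\sum_{j=0}^{n-1}s(n,n-j)P(n-j)^2
\end{equation}
of~\cite{cgm,cps2}, in which $s(n,k)$ is a Stirling number of the first kind.
Define
\[f_j(z)=\frac{1-jz}{\prod_{0\le a<j}(1-az)}\,
[u^j]\left(\frac{zu}{\ee^{zu}-1}\right)^{1/z}.\]

\begin{theorem}\label{t1111}
For every fixed $M\ge1$,
\[F_{1111}(n)=\frac{n!\,\ee^{-L^2/2}}{4L^{2n+2}}
\left(\sum_{i=0}^{M-1}\frac{c_i}{n^i}+O(n^{-M})\right),\]
where $c_i=\ee^{L^2/2}\sum_{j\ge0}L^{2j}[z^i]f_j(z)$. Each $c_i$ is a
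polynomial in $L^2$ with rational coefficients, and
\[c_0=1,\qquad c_1=\frac{L^2}2+\frac{L^4}{12},\qquad
c_2=\frac{L^8}{288}-\frac{L^4}{12}.\]
\end{theorem}

For $n=10$, these three terms give the true value $2324081728$ with relative
error below $2\cdot10^{-5}$. The error in (\ref{old}) is about $2.5\%$.

\begin{proof}
Lagrange inversion gives $s(n,n-j)=(n-1)_j[u^j](u/(\ee^u-1))^n$, so
$s(n,n-j)/(n)_j^2=f_j(1/n)$. From $|s(n,n-j)|\le\binom n2^j/j!$ and
$(n)_j\ge(n/\ee)^j$ we get $|f_j(1/n)|\le C^j/j!$ for $j<n$. The poles of the
exponential generating function $1/(2-\ee^z)$ of $P$ give
$P(k)=\frac12k!\,L^{-k-1}(1+O(\delta^k))$, where $\delta=L/|L+2\pi\ii|<1$.
So (\ref{stir}) becomes
\begin{equation}\label{expsmall}
F_{1111}(n)=\frac{n!}{4L^{2n+2}}
\left(\sum_{j<n}L^{2j}f_j(1/n)+O(\delta^n)\right).
\end{equation}
Now
\begin{equation}\label{bern}
\left(\frac{zu}{\ee^{zu}-1}\right)^{1/z}
=\exp\left(-\frac u2-\frac{zu^2}{24}+\frac{z^3u^4}{2880}-\cdots\right).
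\end{equation}
For $j\ge1$, $|z|\le1/(4j)$ and $|u|=j$, this has modulus at most $\ee^j$. Hence
$f_j$ is analytic and $|f_j(z)|\le C^j/j!$ on the disc $|z|\le1/(4j)$. By
Cauchy's estimate, $|[z^i]f_j|\le(4j)^iC^j/j!$. So, for $j\le n/8$, replacing
$f_j(1/n)$ by $M$ terms of its Taylor series causes an error
$O(n^{-M}j^MC^j/j!)$. These errors sum to $O(n^{-M})$. The terms with $j>n/8$,
both in (\ref{expsmall}) and in the series for the $c_i$, are smaller than any
power of $n$. This proves the expansion.

By (\ref{bern}), $[z^i]f_j=p_i(j)(-\frac12)^j/j!$ for a rational polynomial
$p_i$. The first three are $1$, $\frac13(j)_2-j$ and
$\frac1{18}(j)_4-\frac13(j)_2$. The remaining assertions follow from
$\sum_j(j)_k\,a^j/j!=a^k\ee^a$ with $a=-L^2/2$.
\end{proof}

\section{The functions $F_{1011}(n)$ and $F_{1010}(n)$}

It is shown in~\cite{cps} that $F_{1011}(n)=o(F_{1111}(n))$. We shall see that
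the ratio is exponentially small. (For the exact enumeration of bicoloured
graphs with distinct neighbourhoods, see Gessel and Li~\cite{gl}.) We treat the
two functions together, putting
\[
\begin{array}{lll}
\mbox{Case I }(F_{1011}):&K=\ee^y,&H=1/\big(g(x)(2-\ee^y)\big),\\[2pt]
\mbox{Case II }(F_{1010}):&K=\ee^x+\ee^y-1,&H=1/\big(g(x)g(y)\big).
\end{array}
\]
Here $0<x<\rho$, while $0<y<L$ in Case~I and $0<y<\rho$ in Case~II. In both
cases let $Q=HK$ and $h=xy+1/Q$.

\begin{theorem}\label{tdist}
The function $h$ has exactly one stationary point $(x,y)$ in Case~I, and exactly
one with $x=y$ in Case~II. At this point, put $\theta=x/(\ee^x-1)$, $\theta'=0$
in Case~I, and $\theta=\theta'=g(x)/(2\ee^x-1)$ in Case~II. Let
$\nu=x+\theta$, $\nu'=y+\theta'$ and
\[\lambda=\tfrac12\nu\nu'
+\tfrac14(\theta^2\nu'^2+\theta'^2\nu^2-\theta^2\theta'^2).\]
Then $F_{1011}(n)$ in Case~I, and $F_{1010}(n)$ in Case~II, is asymptotic to
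\[\frac{\ee^{-\lambda}}{K\sqrt{h_{xy}^2-h_{xx}h_{yy}}}\cdot\frac{n!}{h^{n+1}}.\]
\end{theorem}

Numerically, $(x,y,h)\approx(0.78768,0.40314,0.51584)$ in Case~I, and
$(x,h)\approx(0.48031,0.56477)$ in Case~II. For $n=6$ the formula gives about
$13400$ and $6180$; the true values are $14123$ and $6522$.

A power series $A$ with non-negative coefficients defines, at a positive point
$x$ inside its domain of convergence, a distribution with probability
generating function $A(xz)/A(x)$. We use the same convention in two variables,
and we need two standard facts.

\begin{lemma}\label{tools}
\begin{enumerate}
\item[(a)] Let $Y$ be a sum of $N$ independent random vectors in $\mathbb Z^d$,
with covariance matrix $\Gamma$. Suppose that their distributions are defined by
finitely many fixed series, at points in compact subsets of the domains, and
that the differences of the exponents in each series generate $\mathbb Z^d$.
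Then, uniformly in $z\in\mathbb Z^d$ as $N\to\infty$,
\[\PP(Y=z)=\frac{\exp\big(-\frac12(z-\EE Y)^\top\Gamma^{-1}(z-\EE Y)\big)+o(1)}
{\sqrt{\det(2\pi\Gamma)}}.\]
\item[(b)] Let $Z_1,\ldots,Z_N$, where $N=O(n)$, be independent random objects
whose sizes satisfy $\EE\exp(c|Z_i|/\log n)\le C$, and let
$0\le f(Z_i)\le|Z_i|^2$. Condition on an event of probability at least
$n^{-2}$. Then, with probability $1-O(\exp(-\log^3n))$, all sizes are at most
$\log^5n$, and $\sum f(Z_i)$ is within $n^{2/3}$ of its unconditional mean.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the lattice local limit theorem. It follows by Fourier inversion,
since the characteristic functions are uniformly analytic near $0$, and are
uniformly less than $1$ in modulus on the rest of the torus. For (b), Markov's
inequality shows that some size exceeds $\log^5n$ with probability
$O(n\exp(-c\log^4n))$. Truncate the sizes there, apply Hoeffding's inequality,
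and multiply the resulting bounds by $n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tdist}]
Repeated lines with a single one are so common that they affect the exponential
growth rate, so we exclude them exactly. The other repetitions will be handled
by a Poisson approximation.

\emph{Step 1: admissible pairs.}
In a pair of preorders, call an element \emph{special} if it forms a singleton
row (Case~I), or a singleton row or column (Case~II). The other elements form
the \emph{core}. Call the pair \emph{admissible} if no two special elements
share a row or a column. Every matrix that we wish to count gives $n!$
admissible pairs.

Let $n!\,G(n)$ be the number of admissible pairs. Suppose that there are $s$
special elements and $m=n-s$ core elements. Let $x$ and $y$ mark core elements
in rows and columns respectively, in exponential generating functions. The row
and column of a special element contribute $K$: the row has no core element in
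Case~I, and at least one of the two has none in Case~II. These rows and columns
can be ordered in $s!^2$ ways. Each of the $s+1$ gaps between the rows holds a
sequence of rows with at least two elements, and contributes $1/g(x)$. Each gap
between the columns contributes $1/(2-\ee^y)$ in Case~I and $1/g(y)$ in Case~II.
So there are $\binom ns s!^2m!^2[x^my^m]HQ^s$ such pairs, and
\begin{equation}\label{G}
G(n)=\sum_{s=0}^nG_s,\qquad G_s=m!\,s!\,[x^my^m]HQ^s .
\end{equation}

\emph{Step 2: the asymptotics of $G(n)$.}
For $0<\beta<1$ let $\mu=(1-\beta)/\beta$ and
\[\phi(\beta)=\beta\log\beta+(1-\beta)\log(1-\beta)
+\min_{x,y}\big(\beta\log Q-(1-\beta)\log xy\big).\]
The function being minimised is strictly convex in $(\log x,\log y)$. Its
minimum is at the point $(x(\beta),y(\beta))$ where $xQ_x/Q=yQ_y/Q=\mu$. With
$q=2\ee^x-1$, these equations read
\begin{equation}\label{mu}
\mu=\frac{x(\ee^x-1)}{g(x)}=\frac{2y}{2-\ee^y}\quad\mbox{(I)},\qquad
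x=y,\ \ \mu=\frac{x(\ee^x-1)}{g(x)}+\frac{x\ee^x}q\quad\mbox{(II)}.
\end{equation}
So $x$ and $y$ increase through their whole ranges as $\mu$ goes from $0$ to
$\infty$. We have $\phi'(\beta)=\log(xyQ/\mu)$, that is,
\[\ee^{\phi'}=\frac{x\ee^y}{2g(x)}\quad\mbox{(I)},\qquad
\ee^{-\phi'}=\frac{g(x)}{2x+x/(\ee^x-1)}+\frac{g(x)^2}{xq^2\ee^{-x}}
\quad\mbox{(II)}.\]
Here $g$ is decreasing, and both denominators in (II) are increasing. Hence
$\phi''<0$, and $\phi'$ takes all real values. Let $\alpha$ be its unique zero.
The stationary points of $h$ are the solutions of $xQ_x/Q=yQ_y/Q=xyQ$, which
proves the first assertion. At $\beta=\alpha$ we find $h=1/(\alpha Q)$ and
$\phi(\alpha)=-\log h$.

For $0<s<n$ take $\beta=s/n$. Then $\mu\le n$, so $H=O(n^2)$ by (\ref{mu}), and
\[G_s\le m!\,s!\,HQ^s(xy)^{-m}=O\big(n^3\,n!\,\ee^{n\phi(\beta)}\big).\]
Also $\rho^n[x^n]g(x)^{-1}$ and $L^n[y^n](2-\ee^y)^{-1}$ are renewal
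probabilities, so are at most $1$. Hence $G_0,G_n\le n!(\rho L)^{-n}$, where
$\rho L>0.79>h$. Thus only the terms with $|s-\alpha n|\le n^{3/5}$ matter. Let
$\Sigma$ be the covariance matrix of the distribution defined by $Q$. For these
terms, Lemma~\ref{tools}(a) and Stirling's formula give
\[G_s\sim n!\,\ee^{n\phi(\beta)}
\frac{H\sqrt{2\pi n\alpha(1-\alpha)}}{2\pi\alpha n\sqrt{\det\Sigma}}.\]
Summing by Laplace's method, and evaluating everything at $\alpha$, we obtain
\[G(n)\sim\frac{n!\,H}{h^n}\sqrt{\frac{1-\alpha}{\alpha|\phi''|\det\Sigma}}.\]
Let $\mathbf 1=(1,1)^\top$. Differentiating $\phi'$ gives
$\alpha(1-\alpha)\phi''=1-(\mu^2+\mu)\mathbf 1^\top\Sigma^{-1}\mathbf 1$. The
Hessian of $h$ with respect to $(\log x,\log y)$ is
$Q^{-1}((\mu^2+\mu)\mathbf 1\mathbf 1^\top-\Sigma)$. Taking its determinant gives
$\mu^2(h_{xy}^2-h_{xx}h_{yy})=\alpha(1-\alpha)|\phi''|\det\Sigma$. Since
$H\alpha=1/(Kh)$, it follows that
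\[G(n)\sim\frac{n!}{h^{n+1}K\sqrt{h_{xy}^2-h_{xx}h_{yy}}}.\]

\emph{Step 3: the core.}
It remains to show that a random admissible pair comes from a matrix of the
required kind with probability tending to $\ee^{-\lambda}$. We may fix $s$ with
$|s-\alpha n|\le n^{3/5}$. The \emph{degree} $d$ of a row or column is its
number of core elements. Call a row, or in Case~II a column, \emph{plain} if it
has degree $2$ and no special element.

Step~1 cuts the pair into $s$ pieces with generating function $Q$ and one with
generating function $H$. The degrees are distributed as if the pieces were
independent, with the weights given by $(x(\beta),y(\beta))$, and conditioned on
having total size $(m,m)$. This condition has probability of order $1/n$.

For $d\ge2$, a piece of type $Q$ contains on average $x^d/(d!\,g(x))$ rows of
degree $d$ without a special element. In Case~II it also contains on average
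$x^d/(d!\,q)$ such rows with one. In Case~I its mean number of columns of degree
$d\ge1$ is proportional to $y^d/d!$. We apply Lemma~\ref{tools}(b), using
(\ref{mu}) and the relation $\mu=xyQ$ at $\alpha$. With probability tending to
$1$, all degrees are at most $\log^5n$, and
\begin{equation}\label{degs}
\frac1m\sum_{\rm rows}d(d-1)=\nu+o(1),\qquad
\frac2m\,\#\{\mbox{plain rows}\}=\theta+o(1),
\end{equation}
and the same holds for columns with $\nu'$ and $\theta'$. Fix such degrees.

Permuting the core elements in the second preorder preserves admissibility. So
the core is a uniformly random matching of $m$ places in the rows with $m$
places in the columns. This is the configuration model, and we use the usual
moment argument for its short cycles~\cite{bol}. A fixed multigraph with $v$
vertices and $a$ edges has $O(n^{v-a}\log^{10a}n)$ copies on average. This is
$o(1)$ if all its degrees are at least $2$ and one is larger. In particular,
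with probability tending to $1$ there is no $K_{2,3}$.

In an admissible pair, no special element lies in a multiple edge or in a
forbidden repetition. So, in the absence of $K_{2,3}$, the pair is of the
required kind if and only if the core has no double edge, and no $4$-cycle in
which both rows or both columns are plain. By (\ref{degs}), the expected numbers
of these two kinds of cycle tend to $\frac12\nu\nu'$ and
$\frac14(\theta^2\nu'^2+\theta'^2\nu^2-\theta^2\theta'^2)$. In the $k$th
factorial moment of their total number, vertex-disjoint cycles contribute
$\lambda^k+o(1)$. Overlapping cycles contribute $o(1)$, by the previous
paragraph. So the total is asymptotically Poisson with mean $\lambda$.
\end{proof}

\section{The functions $F_{0011}(n)$ and $F_{0111}(n)$}

Klazar~\cite{klazar} proved that both functions are $(1/L+o(1))^nB(n)$. Their
ratio is known to lie between $1$ and $2$; see~\cite{cps}.

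\begin{theorem}\label{t0011}
$F_{0011}(n)\sim F_{0111}(n)\sim2^{-r/2}B(n)P(n)/n!$. In particular, almost all
vertex-labelled hypergraphs of weight $n$ are simple.
\end{theorem}

For $n=9$ the formula gives about $231000$, and the two functions equal $210710$
and $282241$.

Give an incidence matrix with $k$ rows the weight $1/k!$. Let $W_1(n)$ be the
total weight of all incidence matrices with $n$ ones, and $W_0(n)$ that of those
with distinct columns. Clearly $F_{001l}(n)\le W_l(n)\le F_{011l}(n)$.

If a positive sequence satisfies $w(n)\ge cn^aw(n-1)$ for all large $n$, where
$a>0$, then the inequality $(n)_t\ge(n/\ee)^t$ gives
\begin{equation}\label{growth}
w(n-t)\le C^tn^{-at}w(n)\qquad(0\le t\le n).
\end{equation}

\begin{lemma}\label{oneside}
Let $l\in\{0,1\}$. If $W_l(n)\ge cn^{0.9}W_l(n-1)$ for large $n$, then
$F_{001l}(n)\sim F_{011l}(n)\sim W_l(n)$.
\end{lemma}

\begin{proof}
Let $A$ be counted by $F_{011l}(n)$ and have a repeated row. Delete all copies of
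all repeated rows. Suppose that they contain $s\ge2$ ones in all, and that one
copy of each accounts for $a\le s/2$ ones. At most $a$ columns are
\emph{touched} by this deletion. Delete the columns which have become zero. If
$l=0$, each set of non-zero columns which have become equal contains at most one
untouched column. Keep one column of each such set, the untouched one if it
exists, and delete the others. Suppose that this last step removes $d$ columns,
with $d=0$ if $l=1$. Every deleted column is touched, so $d\le a$. The result
$A'$ is counted by $F_{001l}(n-t)$, where $t\ge s+d$. Note that
$a+d\le\frac23(s+d)\le\frac23t$.

To recover $A$ from $A'$, go through the $a$ ones row by row and name the column
of each. It is either a column already present (at most $n$ choices), or a zero
column to be inserted (at most $n$ choices), or, on $d$ occasions, a copy of a
column of $A'$ to be inserted (at most $n^2$ choices). There are at most $2^a$
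ways to divide the ones into rows, and at most $2^s$ ways to choose the
multiplicities. Summing over $s,a,d\le t$ and using (\ref{growth}), we get
\[F_{011l}(n)-F_{001l}(n)\le\sum_{t=2}^nt^3\,12^t\,n^{2t/3}\,W_l(n-t)
=o(W_l(n)).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t0011}]
We adapt the third proof of (\ref{old}) in~\cite{cps2}. The identities
\begin{equation}\label{pad}
\sum_k\binom ki\frac1{\ee\,k!}=\frac1{i!},\qquad
\sum_k\binom ki\frac1{2^{k+1}}=1
\end{equation}
allow us to admit zero rows and columns. They give
\[W_1(n)=\sum_{k,k'}\frac1{\ee\,k!\,2^{k'+1}}\binom{kk'}n
=\frac{B(n)P(n)}{n!}\,\EE\frac{(XY)_n}{(XY)^n},\]
where $X$ and $Y$ are independent, with
\[\PP(X=k)=\frac{k^n}{\ee\,k!\,B(n)},\qquad\PP(Y=k)=\frac{k^n}{2^{k+1}P(n)}.\]
The logarithms of the ratios of consecutive probabilities are
$n\log(1+1/k)-\log(k+1)$ and $n\log(1+1/k)-L$. These are decreasing functions of
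$k$, and they vanish at $n/r+O(1)$ and $n/L+O(1)$ respectively. Their slopes are
at most $-c/n$ within $n^{2/3}$ of these points. Hence
\begin{equation}\label{XY}
X=n/r+O(n^{2/3}),\qquad Y=n/L+O(n^{2/3})
\end{equation}
with probability $1-O(\exp(-n^{1/4}))$. We always have $0\le(N)_n/N^n\le1$, and
\begin{equation}\label{fall}
\log\frac{(N)_n}{N^n}=-\frac{n^2}{2N}+O\left(\frac nN+\frac{n^3}{N^2}\right)
\qquad(N\ge2n).
\end{equation}
So the expectation is asymptotic to $\ee^{-rL/2}=2^{-r/2}$.

Finally, $B(n+1)/B(n)=\EE X\ge(1-o(1))n/r$ and $P(n+1)/P(n)\sim n/L$, while $r$
changes by $O(1/n)$ when $n$ increases by $1$. So Lemma~\ref{oneside} applies.
\end{proof}

\section{The functions $F_{0010}(n)$ and $F_{1001}(n)$}

These functions do not appear to have been estimated before. For $L<y<\rho$, put
\[x=\frac{(\ee^y-1)(\ee^y-2)}{g(y)},\qquad t=\frac{\ee^x}{g(y)},\qquad
\theta=\frac{y(\ee^y-2)}{g(y)}.\]
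The quantity $t(xy+\ee^y-2)$ increases from $0$ to $\infty$, so it equals $n$ for
exactly one $y$.

\begin{theorem}\label{t0010}
With this choice of $y$,
\begin{equation}\label{f0010}
F_{0010}(n)\sim F_{1001}(n)\sim
\frac{t^n\exp\left(\ee^x-1-txy-\frac12\theta\ee^y-\frac14\theta^2\right)}
{\rho(1+\rho)\sqrt{\log n}}.
\end{equation}
\end{theorem}

Here $y\to\rho$, $x\sim\log n$, $g(y)\asymp1/x$ and $t\sim n/(\rho\log n)$. In
particular, both functions are $(1/\rho+o(1))^nB(n)$.

\begin{proof}
Since $F_{1001}=F_{0110}$, we estimate $W_0(n)$ and then use
Lemma~\ref{oneside}. By (\ref{pad}), $W_0(n)$ counts the sequences of distinct
non-empty subsets of $[k]$ with total size $n$, for all $k$, with weight
$1/(\ee\,k!)$. Take a list of sizes in which $i$ occurs $a_i$ times, and put
$s=a_1$, $m=n-s$ and $j=k-s$. The list is realised by
$(k)_s\,\kappa\prod_{i\ge2}(k^i/i!)^{a_i}$ sequences, where
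\[\kappa=\prod_{i\ge2}\frac{\big(\binom ki\big)_{a_i}}{(k^i/i!)^{a_i}}\in[0,1].\]
The $s$ singletons leave $s+1$ gaps for the larger sets. If we omit $\kappa$,
the total weight for given $j$ and $s$ is therefore
\[T(j,s)=\frac{k^m}{\ee\,j!}\,[z^m]g(z)^{-s-1}.\]
We first sum $T(j,s)$, and then restore $\kappa$.

For real $j\ge0$ and $0\le s\le n$, let
\[\Psi(j,s)=m\log k-j\log j+j+\inf_{0<z<\rho}\big(-s\log g(z)-m\log z\big).\]
For $0<s<n$, the infimum is attained where $\mu(z)=z(\ee^z-1)/g(z)$ equals
$m/s$. At that point $1/g(z)=O(n)$, so $T=O(n\ee^\Psi)$. This bound also holds
for $s=n$, and for $s=0$ because $[z^n]g(z)^{-1}\le\rho^{-n}$. With
$v=z\mu'(z)$, the Hessian of $-\Psi$ is
\[\begin{pmatrix}m/k^2+1/j&m/k^2+1/k\\
m/k^2+1/k&m/k^2+2/k+(1+\mu)^2/(sv)\end{pmatrix}.\]
It is positive definite since $j\le k$, so $\Psi$ is concave. The equations for
a stationary point are $m/k=\log j$ and $z\ee^{m/k}=kg(z)$. They are satisfied by
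\[z=y,\qquad j=\ee^x,\qquad s=t(\ee^y-2),\qquad k=ty,\qquad m=txy,\]
and the value there is $\Psi_0=n\log t-txy+\ee^x$.

Consider the window in which $j$ and $s$ are within $n^{3/5}$ of these values.
In it, $k\sim s\sim n/x$, $j\asymp n/x^2$ and $v\sim\mu^2\sim x^2$. Moreover,
$j$, $s$, $k$, $z$ and $g(z)$ vary only by factors $1+O(n^{-2/5}\log^2n)$. So the
Hessian is asymptotically constant, with eigenvalues of order $x/k$ and
determinant asymptotic to $x/(jk)$. By concavity, the terms outside the window
sum to $O(n^3\exp(\Psi_0-n^{1/5}))$.

Inside the window we need a local limit theorem with $z$ approaching $\rho$. Let
$\chi(\tau)=g(z)/g(z\ee^{\ii\tau})$. For $|\tau|\le\pi$, the difference
$g(z\ee^{\ii\tau})-g(z)$ has non-negative real part and modulus at least
$c|\tau|$. Hence $|\chi(\tau)|^2\le(1+cv\tau^2)^{-1}$. Also
$\log\chi(\tau)=\ii\mu\tau-v\tau^2/2+O(v^{3/2}|\tau|^3)$ for
$|\tau|\le cv^{-1/2}$. Substituting $\tau=u/\sqrt{sv}$ and using dominated
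convergence, we get
\begin{equation}\label{llt}
g(z)^{s+1}z^m\,[z^m]g(z)^{-s-1}
=\frac1{2\pi}\int_{-\pi}^\pi\chi(\tau)^{s+1}\ee^{-\ii m\tau}\,d\tau
\sim\frac1{\sqrt{2\pi sv}}.
\end{equation}
Now $g(z)\sqrt v\sim z(\ee^z-1)\to\rho(1+\rho)$. So Stirling's formula and
Laplace's method give
\[\sum_{j,s}T(j,s)\sim
\frac{\ee^{\Psi_0-1}}{2\pi\rho(1+\rho)\sqrt{js}}\cdot2\pi\sqrt{\frac{jk}x}
\sim\frac{\ee^{\Psi_0-1}}{\rho(1+\rho)\sqrt{\log n}}.\]

To restore $\kappa$, fix $(j,s)$ in the window. The $s+1$ gaps behave as
independent lists, each containing on average $z^i/(i!\,g(z))$ entries equal to
$i$, conditioned on having total size $m$. By (\ref{llt}) and the estimate
$g(z)\asymp1/\log n$, Lemma~\ref{tools}(b) applies. So, with probability
$1-O(\exp(-\log^3n))$, no size exceeds $\log^5n$, and
\[\frac{a_2}k=\frac\theta2+O(n^{-1/4}),\qquad
\frac1k\sum_i\binom i2a_i=\frac{\theta\ee^y}2+O(n^{-1/4}).\]
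In this event, (\ref{fall}) gives
\[\log\kappa=-\frac1k\sum_i\binom i2a_i-\frac{a_2^2}{k^2}+o(1)
=-\frac{\theta\ee^y}2-\frac{\theta^2}4+o(1).\]
This is $O(\log^2n)$, and $\kappa\le1$ always. So the exceptional event and the
terms outside the window are negligible. Hence $W_0(n)$ is asymptotic to the
right-hand side of (\ref{f0010}).

Finally, regard $n$ as a real variable. Then $d\Psi_0/dn=\log(k/y)=\log t$,
while $x$ and $y$ have derivatives $O(1/n)$. So $W_0(n)/W_0(n-1)\sim t$, and
Lemma~\ref{oneside} applies.
\end{proof}

\section{The functions $F_{0000}(n)$, $F_{0001}(n)$ and $F_{0101}(n)$}

The bound $F_{0001}(n)\ge(n/(\log n)^{2+\epsilon})^n$, for large $n$, is proved
in~\cite{cps}.

\begin{theorem}\label{t0101}
$F_{0000}(n)\sim F_{0001}(n)\sim F_{0101}(n)\sim\ee^{-r^2/2}B(n)^2/n!$. Almost
all of the classes counted by $F_{0101}(n)$ have trivial automorphism group.
\end{theorem}

The convergence is slow: for $n=9$ the formula gives about $300$, while
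$F_{0101}(9)=1430$.

Let $n!\,U(n)$ be the number of pairs of partitions of $[n]$ with trivial meet.
This number was studied by Pittel~\cite{pittel} and Canfield~\cite{canfield}, and
the estimate (\ref{U}) below belongs to their work. Our task is to remove the
labels. We do this with the orbit-counting lemma, as Wright~\cite{wright} did
for graphs with a prescribed number of vertices.

\begin{lemma}\label{extend}
Let $\tau$ be a permutation of $[n]$ which moves $s$ points. Let $T$ consist of
its fixed points and some of its other cycles, and let $Z$ be a further cycle. A
$\tau$-invariant partition of $T$ has at most $n$ invariant extensions to
$T\cup Z$ in which $Z$ lies in a block with a fixed point, and at most $2s$
other invariant extensions.
\end{lemma}

\begin{proof}
Choose $z\in Z$. If $z$ shares a block with a given point of $T$, then invariance
determines the extension. If that point is fixed, the whole of $Z$ lies in its
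block. There are at most $n$ fixed points and at most $s$ others. If $z$ shares a
block with no point of $T$, then neither does any point of $Z$. In that case we
choose one of the at most $|Z|\le s$ invariant partitions of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t0101}]
$U(n)$ counts incidence matrices with weight $1/(k!\,k'!)$, where $k\times k'$ is
the shape. Let $X'$ be an independent copy of $X$. Then (\ref{pad}), (\ref{XY})
and (\ref{fall}) give
\begin{equation}\label{U}
U(n)=\frac{B(n)^2}{n!}\,\EE\frac{(XX')_n}{(XX')^n}
\sim\frac{B(n)^2}{n!}\,\ee^{-r^2/2}.
\end{equation}
So $U$ satisfies (\ref{growth}) with $a=0.9$.

By the orbit-counting lemma, $n!\,F_{0101}(n)$ is the number of triples
$(\tau,\pi,\pi')$ in which $\pi$ and $\pi'$ are partitions with trivial meet,
both invariant under the permutation $\tau$. The identity contributes
$n!\,U(n)$. Suppose that $\tau$ moves $s\ge2$ points, in $k\le s/2$ cycles. There
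are at most $\binom ns s!\,2^s/k!$ such permutations, since the cycle lengths can
be listed in at most $2^s$ ways. The restrictions of $\pi$ and $\pi'$ to the
fixed points can be chosen in at most $(n-s)!\,U(n-s)$ ways.

Now add the cycles one at a time. As the meet is trivial, a cycle cannot lie
within a block of both partitions. By Lemma~\ref{extend}, there are at most
$2\cdot n\cdot2s+(2s)^2\le8ns$ choices for each cycle. Therefore
\begin{align*}
F_{0101}(n)-U(n)&\le\sum_{s=2}^n\sum_{k\le s/2}\frac{2^s(8ns)^k}{k!}\,U(n-s)\\
&\le\sum_{s=2}^n(2\ee^8)^sn^{s/2}\,U(n-s)=O(n^{-0.8})\,U(n).
\end{align*}
A class with automorphism group $\Gamma$ contributes $1-1/|\Gamma|$ to the
left-hand side. So only $o(U(n))$ classes have $\Gamma\ne1$. The others have
distinct rows and distinct columns, and $F_{0000}\le F_{0001}\le F_{0101}$.
\end{proof}

\section{Counting symmetric matrices}

It is shown in~\cite{cps} that $S_{11}(n)\sim\frac12\ee^{-L^2/4}I(n)P(n)/n!$, and
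the other three functions $S_{ij}$ are left open. As there, a symmetric incidence
matrix with labelled ones is a pair $(R,\sigma)$, where $R$ is a preorder,
$\sigma$ is an involution, and $R$ and $\sigma R$ have trivial meet.

We need the standard estimate for involutions with weight $w$ for each fixed
point. Uniformly for $w$ in compact subsets of $(0,\infty)$,
\begin{equation}\label{inv}
I_w(s):=\sum_{f+2p=s}\frac{s!\,w^f}{f!\,p!\,2^p}
\sim\frac1{\sqrt2}\left(\frac s\ee\right)^{s/2}\ee^{w\sqrt s-w^2/4}.
\end{equation}
Indeed, the ratio of consecutive terms is $w^2(s-f)/((f+1)(f+2))$. So all but a
fraction $O(\exp(-s^{1/7}))$ of the sum comes from $|f-w\sqrt s|\le s^{1/3}$. In
that range, $s!/(p!\,2^p)\sim\sqrt2(s/\ee)^{s/2}s^{f/2}\ee^{-w^2/4}$.

\begin{theorem}\label{ts0}
$S_{00}(n)\sim S_{01}(n)\sim\ee^{-r-r^2/4}B(n)I(n)/n!$.
\end{theorem}

\begin{proof}
Let $V(n)$ count the symmetric incidence matrices with $n$ ones, where a
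$k\times k$ matrix has weight $1/k!$. By (\ref{pad}),
\[V(n)=\sum_k\frac1{\ee\,k!}\sum_{f+2p=n}\binom kf\binom{\binom k2}p
=\frac{B(n)I(n)}{n!}\,
\EE\left(\frac{(X)_f}{X^f}\cdot\frac{\big(\binom X2\big)_p}{(X^2/2)^p}\right).\]
In the expectation, $f$ and $p$ are the numbers of fixed points and $2$-cycles
of a random involution, independent of $X$. The quantity averaged lies in
$[0,1]$. Outside an event of probability $O(\exp(-n^{1/7}))$, its logarithm is
\[-\frac{f^2}{2X}-\frac pX-\frac{p^2}{X^2}+o(1)=-r-\frac{r^2}4+o(1).\]
So $V(n)$ has the stated asymptotics, and it satisfies (\ref{growth}) with
$a=0.4$.

A \emph{duality} of a pair of partitions is a permutation which interchanges
them. A self-transposed class with automorphism group $\Gamma$ consists of
$n!/|\Gamma|$ pairs, each with $|\Gamma|$ dualities. So $n!\,S_{01}(n)$ is the
number of pairs $(\sigma,\pi)$ such that $\sigma^2\pi=\pi$, and $\pi$ and
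$\sigma\pi$ have trivial meet. Those with $\sigma^2=1$ number $n!\,V(n)$.

Otherwise, suppose that $\tau=\sigma^2$ moves $s\ge3$ points, which form $k$
cycles of $\sigma$. These cycles can be chosen in at most $\binom ns s!\,2^s/k!$
ways. The restrictions of $\sigma$ and $\pi$ to the other points can be chosen in
at most $(n-s)!\,V(n-s)$ ways. We extend $\pi$ using Lemma~\ref{extend}.

An odd cycle of $\sigma$ is a single cycle $Z=\sigma Z$ of $\tau$. It cannot lie
in a block of $\pi$, for it would then also lie in a block of $\sigma\pi$. So it
gives at most $2s$ choices. An even cycle splits into two cycles $Z$ and
$\sigma Z$ of $\tau$. For the same reason they cannot each lie in a block of
$\pi$, so there are at most $8ns$ choices. At most $s/4$ of the cycles are even.
Hence
\[S_{01}(n)-V(n)\le\sum_{s=3}^n\sum_k\frac{2^s(8s)^k}{k!}\,n^{s/4}\,V(n-s)
=o(V(n)).\]

Finally, suppose that a self-transposed class has two equal rows, and let $\eta$
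be the automorphism exchanging them. If the dualities $\sigma$ and $\sigma\eta$
were both involutions, then $\eta=\sigma\eta\sigma^{-1}$. This is impossible:
$\eta$ fixes every column, so $\sigma\eta\sigma^{-1}$ fixes every row. Thus at
least half of the dualities are not involutions, and the class contributes at
least $\frac12$ to $S_{01}(n)-V(n)$. So $S_{01}(n)-S_{00}(n)=o(V(n))$.
\end{proof}

For $S_{10}$ we use the notation of Case~II of Theorem~\ref{tdist} and its proof.
Regard $\mu$ in (\ref{mu}) as a function of $x$, and put $v=x\mu'(x)$. Let
$b(\beta)=\sqrt{1-\beta}+\sqrt{\beta/q}$, where $q=2\ee^{x(\beta)}-1$.

\begin{theorem}\label{ts10}
With all quantities evaluated at $\beta=\alpha$,
\[S_{10}(n)\sim C_3\left(\frac n{\ee h}\right)^{n/2}\ee^{b\sqrt n},\]
where
\[C_3=\frac1{g(x)\sqrt{2\alpha v|\phi''|}}
\exp\left(\frac{b'^2}{|\phi''|}-\frac{1+1/q}4-\frac{x^2\ee^{2x}}{2q^3v}
-\frac\lambda2-\nu-\frac{\theta^2}2\right).\]
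\end{theorem}

\begin{proof}
We follow the three steps in the proof of Theorem~\ref{tdist}. Let $n!\,G^*(n)$
be the number of pairs $(R,\sigma)$ for which $(R,\sigma R)$ is admissible. The
special elements form a $\sigma$-invariant set, with $f$ fixed points and $p$
$2$-cycles, say. Put $s=f+2p$ and $m=n-s$. A special fixed point is a singleton
row. At least one of the two rows of a special $2$-cycle is a singleton, so these
rows contribute $q(x)=2\ee^x-1$. The involution on the core is arbitrary. Thus
\[G^*(n)=\sum_{s=0}^nG^*_s,\qquad
G^*_s=I(m)\sum_{f+2p=s}\frac{s!}{f!\,p!\,2^p}\,[x^m]q(x)^pg(x)^{-s-1}.\]

For $0<s<n$, take $\beta=s/n$, $x=x(\beta)$ and $w=q^{-1/2}\le1$. Then
\[G^*_s=I(m)\,I_w(s)\,q^{s/2}g(x)^{-s-1}x^{-m}\,\EE\,\Pi_f .\]
Here $f$ is distributed in proportion to the terms of (\ref{inv}). The quantity
$\Pi_f$ is the probability that $p$ variables defined by $q$ and $s+1$ variables
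defined by $1/g$, all independent, have sum $m$. Since $1/g(x)=O(n)$, we get
\[G^*_s=O\big(n(n/\ee)^{n/2}\exp(\tfrac n2\phi(\beta)+2\sqrt n)\big).\]
Also $G^*_0,G^*_n\le I(n)$. So only the terms with $|s-\alpha n|\le n^{4/5}$
matter.

For these terms, Lemma~\ref{tools}(a) gives $\Pi_f=O(n^{-1/2})$ for every $f$.
When $f\sim\sqrt{s/q}$, the sum defining $\Pi_f$ has mean $m-fx\ee^x/q+O(1)$ and
variance asymptotic to $sv$. So the same lemma and (\ref{inv}) give
\[G^*_s\sim\frac{(n/\ee)^{n/2}}{2g(x)\sqrt{2\pi\alpha nv}}
\exp\left(\frac n2\phi(\beta)+\sqrt n\,b(\beta)
-\frac{1+1/q}4-\frac{x^2\ee^{2x}}{2q^3v}\right).\]
With the substitution $\beta=\alpha+u/\sqrt n$, Laplace's method shows that
\[\sum_s\exp\left(\frac n2\phi(\beta)+\sqrt n\,b(\beta)\right)
\sim\sqrt{\frac{4\pi n}{|\phi''|}}\;h^{-n/2}
\exp\left(b\sqrt n+\frac{b'^2}{|\phi''|}\right).\]
Hence $G^*(n)$ is asymptotic to the expression in the theorem, with the terms
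$-\lambda/2-\nu-\theta^2/2$ omitted.

Now choose one of these pairs at random. Since $p\sim s/2$ with probability
tending to $1$, Lemma~\ref{tools}(b) again gives (\ref{degs}) and the bound
$\log^5n$ on the degrees. Given the rows and the special elements, the involution
on the core is uniformly random. Regard its $2$-cycles as edges, and its fixed
points as half-edges. A given set of $a$ edges and $a'$ half-edges is present
with probability $I(m-2a-a')/I(m)\sim m^{-a-a'/2}$.

So, as before, a fixed configuration with all degrees at least $2$, and one
larger, occurs $o(1)$ times on average. This disposes of equal rows with three or
more ones. Such rows give either a $K_{2,3}$, or a triangle with half-edges at
two of its vertices. The remaining obstructions, with the limits of their
expected numbers, are:
\begin{itemize}
\item two half-edges in one row, $\nu/2$;
\item an edge with both ends in one row, $\nu/2$;
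\item a double edge, or a $4$-cycle with two opposite plain rows,
$\nu^2/4+(2\theta^2\nu^2-\theta^4)/8=\lambda/2$;
\item two plain rows joined by an edge and each carrying a half-edge,
$\theta^2/2$.
\end{itemize}
Each of these configurations has all degrees equal to $2$, so overlapping ones
contribute $o(1)$ to every factorial moment. Their total number is therefore
asymptotically Poisson with mean $\lambda/2+\nu+\theta^2/2$.
\end{proof}

We have now shown that $\log F_{ijij}(n)\sim n\log n$, while
$\log S_{ij}(n)\sim\frac12n\log n$, in all four cases. This proves the conjecture
of~\cite{cps} and completes Table~\ref{results}.

\begin{cor}\label{cphi}
$\Phi_{ij}(n)\sim\frac12F_{ijij}(n)$ for all $i,j\in\{0,1\}$.
\end{cor}

\end{document}
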